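\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,amsthm,esint}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\e}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cH}{\mathcal{H}}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title{\bf A Short Proof of Uniform Regularity Estimates\\ for Periodic Stokes Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper gives an elementary proof of the theorem of Gu and Shen on Stokes systems with
bounded measurable periodic coefficients: the interior Lipschitz estimate for the velocity and
the $L^\infty$ estimate for the pressure, down to the scale of the period.
The two estimates are obtained together, from finite differences and a telescoping sum.
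No correctors, homogenization theorem or excess decay estimates are used.

\medskip
\noindent{\it Keywords.} Stokes systems; Periodic coefficients; Large-scale regularity.

\medskip
\noindent{\it AMS Subject Classifications.} 35B27; 35B65; 76D07.
\end{abstract}

\section{Introduction and Main Results}

Our aim is to prove the basic interior regularity estimate for periodic Stokes systems
directly from energy estimates. Let $d\ge 2$ and $\e>0$. The system in question is
\begin{equation}\label{Stokes}
\left\{
\begin{aligned}
\cL_\e(u_\e)+\nabla p_\e&=F,\\
\dv(u_\e)&=g,
\end{aligned}
\right.
\qquad\text{where } \cL_\e=-\dv\big(A(x/\e)\nabla\big).
\end{equation}
The coefficients $A(y)=(a_{ij}^{\alpha\beta}(y))$, $1\le i,j,\alpha,\beta\le d$, are real and
measurable, and no symmetry is imposed. We require that, for some $\mu>0$,
\begin{equation}\label{ellipticity}
A(y)\xi\cdot\xi\ge\mu|\xi|^2\quad\text{and}\quad |A(y)\xi|\le\mu^{-1}|\xi|
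\qquad (y\in\R^d,\ \xi\in\R^{d\times d}),
\end{equation}
and that
\begin{equation}\label{periodicity}
A(y+z)=A(y)\qquad (y\in\R^d,\ z\in\mathbb{Z}^d).
\end{equation}

The result to be proved is due to S. Gu and Z. Shen \cite[Theorem 1.1]{GS}.

\begin{theorem}\label{main}
Assume \eqref{ellipticity} and \eqref{periodicity}. Let $d<q<\infty$ and $\rho=1-\frac dq$.
If $(u_\e,p_\e)$ solves \eqref{Stokes} weakly in a ball $B(x_0,R)$ and $\e\le r<R$, then
\begin{equation}\label{main-estimate}
\begin{aligned}
&\left(\fint_{B(x_0,r)}|\nabla u_\e|^2\right)^{1/2}
+\left(\fint_{B(x_0,r)}\Big|p_\e-\fint_{B(x_0,R)}p_\e\Big|^2\right)^{1/2}\\
&\ \le C\left\{\left(\fint_{B(x_0,R)}|\nabla u_\e|^2\right)^{1/2}
+R\left(\fint_{B(x_0,R)}|F|^q\right)^{1/q}
+R^\rho[g]_{C^{0,\rho}(B(x_0,R))}\right\},
\end{aligned}
\end{equation}
with $C=C(d,\mu,\rho)$.
\end{theorem}

The statement in \cite{GS} has the further term $\|g\|_{L^\infty(B(x_0,R))}$ on the right,
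which will not be needed. As usual, the bound on $A$ is included in the constant $\mu$
(see Remark \ref{remark-bound}).

For elliptic systems without a pressure, estimates of this type go back to M. Avellaneda and
F. Lin \cite{AL}. The proof in \cite{GS} follows their compactness method. It needs correctors,
a homogenization theorem for sequences of coefficient matrices, Schauder estimates for the limit
system, and an iteration giving a large-scale $C^{1,\sigma}$ estimate. A second argument across
scales then bounds the pressure. S. Gu and Q. Xu \cite{GX} and S. Gu and J. Zhuge \cite{GZ} reached
the boundary by using convergence rates in place of compactness, following the scheme of
S. Armstrong and C. Smart \cite{AS}. The recent work of B. Wang \cite{BW} on Lam\'e--Stokes
systems also rests on these two methods.

The work closest to ours starts from the fact that the difference between a solution and its
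translate by a period is again a solution. J. Moser and M. Struwe \cite{MS} used this for
Liouville theorems (see also \cite[Remark 4.3]{GS}), and S. Armstrong, T. Kuusi and C. Smart
\cite{AKS} used it for large-scale regularity. Building on \cite{AKS}, Z. Shen \cite{Shen} proved
large-scale Lipschitz estimates for high-contrast systems of elasticity with zero right-hand side.
He applies a discrete Sobolev inequality to the cell averages of the solution and returns to the
gradient through Poincar\'e and Caccioppoli inequalities. He points out that the method does not
extend to nonsmooth right-hand sides, and treats these by fundamental solutions when the
coefficients are H\"older continuous.

We take from \cite{AKS,Shen} the idea of combining lattice differences with a discrete Sobolev
inequality. The proof of Theorem \ref{main} has two steps. In Section 3 we treat the case where
$F=0$ and $g$ is constant, and we work throughout with the pair
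\[
U=(\nabla u_\e,p_\e).
\]
The classical difference quotient argument, with a period as the step, bounds the difference
quotients of $U$ in $L^2$ by $U$ itself. An elementary discrete Sobolev inequality, applied to $U$
pointwise, then gives \eqref{main-estimate}. Thus the pressure needs no separate passage from large
to small scales, and the Caccioppoli inequality for Stokes systems is not called upon.
In Section 4 we write a general solution as a finite sum of solutions of this special kind on dyadic
balls, plus a remainder. This device is borrowed from X.-J. Wang's proof of the Schauder estimates
\cite{XJW}. It needs only the Lipschitz estimate from the first step, and no differences of $F$ or $g$
are taken.

Beyond basic facts on Hilbert and Sobolev spaces, the only result we quote is the solvability of
$\dv(\varphi)=f$ in a ball. It is recalled in Section 2, where its two standard consequences are
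proved for completeness. The boundary estimates in \cite{GS} are separate theorems and are not
considered here.

We close the introduction by fixing notation. The symbol $\fint_E$ stands for the mean over $E$, and
\[
B_r=B(0,r),\qquad \|f\|_{B_r}=\left(\fint_{B_r}|f|^2\right)^{1/2}.
\]
Conditions \eqref{ellipticity} and \eqref{periodicity} are always in force, and constants $C$ depend
only on $d$ and $\mu$ unless we say otherwise. Since translates of $A$ satisfy the same conditions,
we take $x_0=0$. We also drop the subscript $\e$ from solutions. If $(u,p)$ solves \eqref{Stokes} in
$B_R$, then $(R^{-1}u(Rx),p(Rx))$ solves it in $B_1$, with $\e/R$, $RF(Rx)$, $g(Rx)$ in place of
$\e$, $F$, $g$. This rescaling turns $U(x)$ into $U(Rx)$.

\section{Weak Solutions and Energy Estimates}

This section contains the $L^2$ theory in a ball $B=B_s$; periodicity plays no role in it.
Given $F\in L^2(B;\R^d)$ and $g\in L^2(B)$, a weak solution of \eqref{Stokes} in $B$ is a pair
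$(u,p)\in H^1(B;\R^d)\times L^2(B)$ such that $\dv(u)=g$ and
\begin{equation}\label{weak}
\int_B A(x/\e)\nabla u\cdot\nabla\varphi-\int_B p\,\dv(\varphi)=\int_B F\cdot\varphi
\qquad\text{for all }\varphi\in H^1_0(B;\R^d).
\end{equation}
Let $L^2_0(B)$ be the space of functions in $L^2(B)$ with mean zero. We use the following classical
fact (see \cite{Bog} or \cite[Section III.3]{Galdi}): for each $f\in L_0^2(B)$ there is
$\varphi\in H^1_0(B;\R^d)$ with
\begin{equation}\label{div}
\dv(\varphi)=f\quad\text{and}\quad\|\nabla\varphi\|_B\le C(d)\,\|f\|_B .
\end{equation}

\begin{lemma}\label{pressure}
Every weak solution $(u,p)$ of \eqref{Stokes} in $B=B_s$ satisfies
\[
\Big\|p-\fint_Bp\Big\|_B\le C\big\{\|\nabla u\|_B+s\|F\|_B\big\}.
\]
\end{lemma}

\begin{proof}
Insert in \eqref{weak} the function $\varphi$ given by \eqref{div} for $f=p-\fint_Bp$.
Since $\|\varphi\|_B\le Cs\|\nabla\varphi\|_B$ by Poincar\'e's inequality, we get
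$\|f\|_B^2=\fint_Bpf\le C\{\|\nabla u\|_B+s\|F\|_B\}\|f\|_B$.
\end{proof}

\begin{lemma}\label{existence}
Let $B=B_s$, $F\in L^2(B;\R^d)$ and $f\in L^2_0(B)$. The system
$\cL_\e(w)+\nabla\pi=F$, $\dv(w)=f$ has a weak solution in $B$ with
\[
\|\nabla w\|_B+\|\pi\|_B\le C\big\{s\|F\|_B+\|f\|_B\big\}.
\]
\end{lemma}

\begin{proof}
Take $\varphi$ from \eqref{div} and let $V=\{\psi\in H_0^1(B;\R^d):\dv(\psi)=0\}$.
The Lax--Milgram theorem gives $w\in\varphi+V$ such that the functional
\[
\ell(\psi)=\int_BA(x/\e)\nabla w\cdot\nabla\psi-\int_BF\cdot\psi,\qquad\psi\in H^1_0(B;\R^d),
\]
vanishes on $V$. The bound for $\nabla w$ follows from $\ell(w-\varphi)=0$, \eqref{ellipticity}
and \eqref{div}. Now $\ell(\psi)$ depends only on $\dv(\psi)$, and by \eqref{div} it defines in this way a
bounded linear functional on $L^2_0(B)$. Hence $\ell(\psi)=\int_B\pi\dv(\psi)$ for some
$\pi\in L^2_0(B)$, and Lemma \ref{pressure} gives the bound for $\pi$.
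\end{proof}

\section{Interior estimates for homogeneous systems}

In this section $F=0$ and $g$ is constant. With $A$ and $\e$ fixed, let $\cH(R)$ be the vector space of
all pairs $U=(\nabla u,p)$ such that $(u,p)$ is a weak solution of
\[
\cL_\e(u)+\nabla p=0,\qquad\dv(u)=\text{constant}\qquad\text{in }B_R,
\]
the constant being arbitrary. For a step $h>0$ and a multi-index $\gamma$, write
\[
D_jf(x)=\frac{f(x+he_j)-f(x)}{h},\qquad D^\gamma=D_1^{\gamma_1}\cdots D_d^{\gamma_d}.
\]
Periodicity enters the proof only through the next lemma.

\begin{lemma}\label{difference}
Let $U\in\cH(R)$, and let $h\in(0,R/4]$ be an integer multiple of $\e$.
Then, for $1\le j\le d$,
\[
D_jU\in\cH(R/2)\quad\text{and}\quad\|D_jU\|_{B_{R/2}}\le\frac CR\,\|U\|_{B_R}.
\]
\end{lemma}

\begin{proof}
Rescale and normalize so that $R=1$ and $\int_{B_1}|U|^2=1$, where $U=(\nabla u,p)$.
Put $v=D_ju$ and $\pi=D_jp$. Since $A(x/\e)$ and $\dv(u)$ are unchanged by the shift $he_j$,
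\begin{equation}\label{3-1}
\cL_\e(v)+\nabla\pi=0,\qquad\dv(v)=0\qquad\text{in }B_{3/4}.
\end{equation}
In particular, $D_jU=(\nabla v,\pi)\in\cH(1/2)$. The $L^2$ norm of a difference quotient is at most
that of the gradient. Applied to $u$, and to any $\phi\in H^1_0(B_{3/4})$ extended by zero, this gives
$\|v\|_{L^2(B_{3/4})}\le1$ and
\begin{equation}\label{3-2}
\left|\int_{B_{3/4}}\pi\phi\right|
=\left|\int_{B_1}p(x)\,\frac{\phi(x-he_j)-\phi(x)}{h}\,dx\right|
\le\|\nabla\phi\|_{L^2}.
\end{equation}

Fix $\eta\in C_0^\infty(B_{3/4})$ with $0\le\eta\le1$ and $\eta=1$ on $B_{1/2}$, and test \eqref{3-1}
with $\eta^2v$. Because $\dv(v)=0$, the function $\phi=\dv(\eta^2v)=2\eta\,v\cdot\nabla\eta$ belongs to
$H^1_0(B_{3/4})$ and satisfies $|\nabla\phi|\le C(\eta|\nabla v|+|v|)$. Therefore, by
\eqref{ellipticity} and \eqref{3-2},
\[
\mu\|\eta\nabla v\|_{L^2}^2
\le C\int\eta|\nabla v|\,|v|+\left|\int\pi\phi\right|
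\le C\|\eta\nabla v\|_{L^2}+C .
\]
Hence $\|\nabla v\|_{B_{1/2}}\le C$.

Lemma \ref{pressure} now gives $\|\pi-c\|_{B_{1/2}}\le C$, where $c=\fint_{B_{1/2}}\pi$.
To bound $c$, fix $\zeta\in C_0^\infty(B_{1/2})$ with $\int\zeta=1$. By \eqref{3-2},
\[
|c|\le\left|\int\pi\zeta\right|+\left|\int(\pi-c)\zeta\right|\le C .
\]
Thus $\|\pi\|_{B_{1/2}}\le C$ as well.
\end{proof}

The discrete Sobolev inequality we need follows from the triangle inequality alone.

\begin{lemma}\label{Sobolev}
Let $N\ge1$ be an integer with $Nh\le1$, and let $\Lambda=\{0,1,\dots,N-1\}^d$.
For any vector-valued function $f$ on $\R^d$ and any $x\in\R^d$,
\[
|f(x)|^2\le\frac{2^d}{N^d}\sum_{z\in\Lambda}\ \sum_{\gamma\in\{0,1\}^d}|D^\gamma f(x+hz)|^2 .
\]
\end{lemma}

\begin{proof}
For $0\le k<N$ we have $|f(x)|\le|f(x+khe_j)|+h\sum_{l=0}^{N-1}|D_jf(x+lhe_j)|$.
Average over $k$, use $h\le1/N$, and apply the Cauchy--Schwarz inequality. This gives
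\[
|f(x)|^2\le\frac2N\sum_{k=0}^{N-1}\Big\{|f(x+khe_j)|^2+|D_jf(x+khe_j)|^2\Big\}.
\]
Use this inequality with $j=1$, then with $j=2$ on each of the resulting terms, and so on up to $j=d$.
\end{proof}

The two lemmas yield the estimates for the velocity and the pressure at the same time.

\begin{theorem}\label{homogeneous}
If $U\in\cH(R)$ and $\e\le r\le R$, then $\|U\|_{B_r}\le C\|U\|_{B_R}$.
\end{theorem}

\begin{proof}
Rescale so that $R=1$, and extend $U$ by zero outside $B_1$. Put $\delta=2^{-d}/d$.
Since $\|U\|_{B_r}\le r^{-d/2}\|U\|_{B_1}$, only the case $r\le\delta/3$ needs proof.
As $\e\le r$, the interval $[2r,3r]$ contains an integer multiple $h$ of $\e$.
We have $h\le\delta\le2^{-d-1}$, so Lemma \ref{difference} may be used with this step on each of
the balls $B_1,B_{1/2},\dots,B_{2^{1-d}}$. Applying it $|\gamma|$ times, we obtain
\begin{equation}\label{3-3}
\int_{B_{2^{-d}}}|D^\gamma U|^2\le C\int_{B_1}|U|^2\qquad\text{for }\gamma\in\{0,1\}^d .
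\end{equation}

Let $N=\lfloor\delta/h\rfloor$, so that $\delta/2\le Nh\le\delta$. The balls $B(hz,r)$, $z\in\Lambda$,
are disjoint because $h\ge2r$. They lie in $B_{2^{-d}}$ because $r+h|z|\le dNh\le2^{-d}$.
Integrating the inequality of Lemma \ref{Sobolev} over $B_r$ and using \eqref{3-3}, we find
\[
\int_{B_r}|U|^2
\le\frac{2^d}{N^d}\sum_{\gamma\in\{0,1\}^d}\ \sum_{z\in\Lambda}\int_{B(hz,r)}|D^\gamma U|^2
\le\frac{C}{N^d}\int_{B_1}|U|^2 .
\]
The theorem follows, since $1/N\le2h/\delta\le6r/\delta$.
\end{proof}

\begin{remark}
A Liouville property is an immediate consequence (compare \cite[Theorem 4.1]{GS}).
Let $\e=h=1$, and suppose that $U=(\nabla u,p)$ lies in $\cH(R)$ for every $R$, with
$\|\nabla u\|_{B_R}=o(R)$ as $R\to\infty$. Subtracting a constant from $p$ does not change $D_jU$.
So Theorem \ref{homogeneous} and Lemmas \ref{difference} and \ref{pressure} give, for $1\le r\le R/4$,
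\[
\|D_jU\|_{B_r}\le C\|D_jU\|_{B_{R/2}}\le CR^{-1}\|\nabla u\|_{B_R}.
\]
Letting $R\to\infty$ shows that $\nabla u$ and $p$ are $\mathbb{Z}^d$-periodic.
\end{remark}

\section{General data and proof of Theorem \ref{main}}

In this section we remove the restrictions on $F$ and $g$. Their size at scale $s$ is measured by
\[
\Phi(s)=s\|F\|_{B_s}+\Big\|g-\fint_{B_s}g\Big\|_{B_s}.
\]

\begin{theorem}\label{general}
Let $(u,p)$ be a weak solution of \eqref{Stokes} in $B_R$, with $F$ and $g$ square integrable.
Let $\e\le r\le R$ and $r_k=2^{-k}R$, and define the integer $m\ge0$ by $r_{m+1}<r\le r_m$. Then
\begin{equation}\label{4-1}
\|\nabla u\|_{B_r}+\Big\|p-\fint_{B_R}p\Big\|_{B_r}
\le C\Big\{\|\nabla u\|_{B_R}+\sum_{k=0}^m\Phi(r_k)\Big\}.
\end{equation}
\end{theorem}

\begin{proof}
Let $U=(\nabla u,\,p-\fint_{B_R}p)$. By Lemma \ref{pressure},
$\|U\|_{B_R}\le C\{\|\nabla u\|_{B_R}+\Phi(r_0)\}$.
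For $0\le k\le m$, Lemma \ref{existence} provides $W_k=(\nabla w_k,\pi_k)$ such that
\[
\cL_\e(w_k)+\nabla\pi_k=F,\qquad\dv(w_k)=g-\fint_{B_{r_k}}g\qquad\text{in }B_{r_k},
\]
and $\|W_k\|_{B_{r_k}}\le C\Phi(r_k)$. On $B_r$ we write
\[
U=(U-W_0)+\sum_{k=1}^m(W_{k-1}-W_k)+W_m .
\]
In each of these differences $F$ cancels and the divergence is constant. That is,
$U-W_0\in\cH(R)$ and $W_{k-1}-W_k\in\cH(r_k)$. Since $\e\le r\le r_k$, Theorem \ref{homogeneous}
applies to all of them. For the last term we use only $r>r_m/2$. Thus
\[
\begin{aligned}
\|U\|_{B_r}
&\le C\|U-W_0\|_{B_R}+C\sum_{k=1}^m\|W_{k-1}-W_k\|_{B_{r_k}}+2^{d/2}\|W_m\|_{B_{r_m}}\\
&\le C\|U\|_{B_R}+C\sum_{k=0}^m\|W_k\|_{B_{r_k}},
\end{aligned}
\]
where the second line uses $\|W_{k-1}\|_{B_{r_k}}\le2^{d/2}\|W_{k-1}\|_{B_{r_{k-1}}}$.
The bounds for $U$ and $W_k$ recorded above now give \eqref{4-1}.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{main}]
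Since $q>d\ge2$ and $\rho=1-\frac dq$, H\"older's inequality shows that for $0<s\le R$,
\[
\begin{aligned}
\Phi(s)&\le s\Big(\frac Rs\Big)^{d/q}\left(\fint_{B_R}|F|^q\right)^{1/q}+(2s)^\rho[g]_{C^{0,\rho}(B_R)}\\
&\le2\Big(\frac sR\Big)^\rho\left\{R\left(\fint_{B_R}|F|^q\right)^{1/q}+R^\rho[g]_{C^{0,\rho}(B_R)}\right\}.
\end{aligned}
\]
Inserting this in \eqref{4-1} and using $\sum_{k\ge0}2^{-k\rho}=(1-2^{-\rho})^{-1}$, we obtain
\eqref{main-estimate} with $C=C(d,\mu,\rho)$.
\end{proof}

\begin{remark}\label{remark-bound}
In \cite{GS} the matrix $A$ is assumed bounded, and ellipticity is written as
$\mu|\xi|^2\le A\xi\cdot\xi\le\mu^{-1}|\xi|^2$. For symmetric $A$ this is exactly \eqref{ellipticity}.
For general bounded $A$ it gives \eqref{ellipticity} after $\mu$ is decreased to account for
$\|A\|_\infty$, and the constant in the theorem has to be understood in this way.
To see why, take a trace-free matrix $E$ with $|E|=1$ and any bounded $\mathbb{Z}^d$-periodic
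function $b$, and let
\[
A(y)\xi=\xi+b(y)\big\{(E\cdot\xi)I-(\operatorname{tr}\xi)E\big\}.
\]
Then $A\xi\cdot\xi=|\xi|^2$. A linear function with gradient $E$, together with the pressure
$b(x/\e)$, solves \eqref{Stokes} with $F=0$ and $g=0$, and the oscillation of this pressure can be
arbitrarily large.
\end{remark}

\end{document}
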